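# Garuti Liftings of Galois Covers over a Fixed Ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garuti showed that Galois covers of curves lift from characteristic $p$ to characteristic $0$ if unibranch singularities are allowed, and Saïdi showed that this can be done in towers. Both results need an unspecified finite extension of the base ring. We determine the rings over which every cover has such a lifting, with no extension. For odd $p$ these are all complete discrete valuation rings of characteristic $0$ with perfect residue field $k$; thus $W(k)$ suffices for every finite group. For $p=2$ there is an explicit family of exceptions. Outside this family, and for $k$ algebraically closed, we also give a necessary and sufficient condition for a given lifting of a sub-cover to extend over the same ring.

**Contents**

- §0. Introduction
- §1. Background
- §2. R-equivalence of Unramified Torsors
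- §3. Extending Torsors from the Boundary of a $p$-adic Open Disc
- §4. Garuti Liftings over a Fixed Ring

## §0. Introduction

Let $R$ be a complete discrete valuation ring with fraction field $K$ of characteristic $0$ and perfect residue field $k$ of characteristic $p>0$. Let $X$ be a smooth, proper, geometrically connected $R$-curve, and let
$$f_k:Y_k\to X_k$$
be a finite Galois cover of smooth connected $k$-curves, with group $G$.

A *Garuti lifting* of $f_k$ over $R$ is a finite $G$-Galois cover $f:\mathcal Y\to X$, with $\mathcal Y$ normal and $\mathcal Y\otimes_Rk$ reduced, together with a $G$-equivariant $X_k$-morphism $\nu:Y_k\to\mathcal Y\otimes_Rk$. The morphism $\nu$ is required to be a universal homeomorphism, and an isomorphism away from the ramification points of $f_k$. We study two problems.

**Problem I.** Over which rings $R$ does $f_k$ have a Garuti lifting?

**Problem II.** Let $h_k:Z_k\to X_k$ be the sub-cover with group $H=G/N$, and let $h$ be a Garuti lifting of $h_k$ over $R$. When does $f_k$ have a Garuti lifting over the same ring $R$ which dominates $h$?

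Suppose $k$ is algebraically closed. Garuti [Ga] proved that a Garuti lifting exists over some finite extension of $R$. Saïdi [Sa, Theorem B] proved that it can be made to dominate $h$, again over some finite extension. The proofs use free pro-$p$ Galois groups over $\overline K$, and do not control the extension.

Smooth liftings, where $\nu$ is an isomorphism, exist after a finite extension when the inertia groups are cyclic, by Obus–Wewers [Ob-We] and Pop [Po]. For odd $p$, Hayashi [Hay] shows that the only other inertia groups with this property are the dihedral groups of order $2p^n$. Kalita and Ray [Ka-Ra] treat smooth liftings in towers for metacyclic groups, also after a finite extension. For general $G$ singularities are therefore unavoidable. We show that the extension of the ring can almost always be avoided.

Write $\breve K$ for the completed maximal unramified extension of $K$.

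**Definition.** Suppose $p=2$. Write the absolute ramification index of $R$ as $2^a$ times an odd number, and put $q=2^{a+2}$. We say that $R$ is *exceptional, of level $q$,* if $\zeta_q+\zeta_q^{-1}\in\breve K$, where $\zeta_q$ is a primitive $q$-th root of unity. No ring is exceptional when $p$ is odd.

For $p=2$, the ring $W(k)$ is exceptional of level $4$, and a ring containing $\sqrt{-1}$ is never exceptional.

**Theorem A** (cf. Theorem 4.1.2).

1. *If $R$ is not exceptional, then $f_k$ has a Garuti lifting over $R$.*
2. *Let $R$ be exceptional of level $q$. If every wild inertia group of $f_k$ is generated by elements of order at most $q$, then $f_k$ has a Garuti lifting over $R$. If some inertia group has a cyclic quotient of order $2q$, it has none.*

*Hence all Galois covers of $X_k$ have Garuti liftings over $R$ if and only if $R$ is not exceptional.*

So one ring serves for all groups and all covers: $W(k)$ if $p$ is odd, and $W(k)[\sqrt{-1}]$ if $p=2$.

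For Problem II, let $x$ be a branch point of $h_k$ and $y\in Y_k$ a point above it. Let $G_y\to H_y$ be the surjection of inertia groups. Then $h$ defines an $H_y$-extension $h_x$ of $L_x=\operatorname{Frac}\widehat{\mathcal O}_{X,x}$.

**Theorem B** (cf. Theorem 4.2.1 and Corollary 4.2.2). *Assume that $k$ is algebraically closed and $R$ is not exceptional.*

1. *The cover $f_k$ has a Garuti lifting over $R$ dominating $h$ if and only if, for each branch point $x$ of $h_k$, the extension $h_x$ is the quotient of some $G_y$-torsor over $L_x$ which is unramified along the special fibre. The reduction of this torsor may be arbitrary. The condition holds, for example, if each $G_y\to H_y$ splits.*
2. *For each $n$, the cover $h_k$ has a Garuti lifting $h$ over $R$ such that every Galois cover of degree at most $n$ dominating $h_k$ has a Garuti lifting over $R$ dominating $h$.*

The condition in (1) depends on $f_k$ only through the maps $G_y\to H_y$. Examples 4.2.3 show that it can fail, and that the bound $n$ in (2) is needed.

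Both theorems come from a local result. Let $\Delta_R$ be the Galois group of the maximal extension of $\operatorname{Frac}R[[T]]$ which is unramified along the special fibre, and let $\Delta'_R$ be the absolute Galois group of $k((t))$. There is a natural map $\Delta'_R\to\Delta_R$. Saïdi [Sa, Theorem C] proved that the geometric pro-$p$ version of $\Delta'_R$ is a free factor of that of $\Delta_R$. Over $K$ there is no retraction (cf. 4.2.3), but the following holds.

**Theorem C** (cf. Theorem 3.2.2). *If $R$ is not exceptional, every continuous homomorphism from $\Delta'_R$ onto a finite group extends to $\Delta_R$.*

The proof uses Manin's R-equivalence. On the boundary of the open disc, we join the torsor that we want to a torsor known to extend, by a family over a projective line. The family is first built in characteristic $p$ with cyclic decomposition groups at all branch points, so that only cyclic characters have to be lifted. We then substitute $T^b/\pi^c$ for the parameter of the line, which spreads the family over a thin annulus, and patch.

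Several ideas come from earlier work. The cyclic case for odd $p$ is essentially due to Saltman [Sal1], [Sal2], and the exceptional rings reflect Wang's counterexample to Grunwald's theorem. R-equivalence of torsors under finite groups was studied by Gille [Gi] and Moret-Bailly [MB], with triviality results for groups of order prime to $p$. Its relevance to patching appears in [CHHKPS]. The induction in 2.2 is modelled on the Scholz–Reichardt method, and is close to Harbater's work [Har] on embedding problems with local conditions. Simplifying the ramification in characteristic $p$ before lifting is also the strategy of [Po].

One case remains incomplete. Over an exceptional ring, Theorem A decides all covers with abelian inertia groups, but not all covers. For the others we have, when $k$ is algebraically closed, an exact criterion in terms of R-equivalence (Proposition 3.3.1), but no group-theoretic one. We make no attempt to bound the singularities.

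In §1 we recall facts on torsors and patching. In §2 we construct the families over the line. In §3 we prove the local results, and in §4 we deduce Theorems A and B.

## §1. Background

### 1.1 Notations

We write $\pi$ for a uniformiser of $R$, $v$ for the valuation with $v(\pi)=1$, and $\breve R$ for the valuation ring of $\breve K$. The absolute Galois group of a field $F$ is $\Gamma_F$. Homomorphisms of profinite groups are continuous.

Let $p=2$. For a power of two $q\ge4$ put
$$\eta_q=\zeta_q+\zeta_q^{-1},\qquad w_q=2+\eta_q=\eta_{2q}^2 .$$
Since $w_q=(1+\zeta_q)(1+\zeta_q^{-1})$, we have $v(w_q)=4v(2)/q$. Thus $R$ is exceptional of level $q$ exactly when $\eta_q\in\breve K$ and $v(w_q)$ is odd. This property is unchanged by unramified extensions of $R$.

**Definition 1.1.1.** For a finite cyclic $p$-group $C$, let $C^\circ$ be the subgroup of squares if $R$ is exceptional of level $q<|C|$. Let $C^\circ=C$ otherwise.

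If $R$ is not exceptional, we call every finite $p$-group *admissible*. If $R$ is exceptional of level $q$, we call a finite $2$-group *admissible* when it is generated by elements of order at most $q$.

### 1.2 Torsors and embedding problems

Let $G$ be a finite group, $N$ a normal subgroup, and $H=G/N$. Torsors need not be connected. Given an $H$-torsor $h$ over a scheme, a *solution* of $h$ is a $G$-torsor together with an isomorphism of its quotient by $N$ with $h$. Over a field $F$ we view $h$ as a homomorphism $\Gamma_F\to H$. Solutions are then its lifts to $G$, up to conjugation by $N$. We use two standard facts.

**1.2.1.** If $\operatorname{cd}_p\Gamma\le1$ and $N$ is a $p$-group, every homomorphism $\Gamma\to H$ lifts to $G$. Fields of characteristic $p$ have $\operatorname{cd}_p\le1$. If $k$ is algebraically closed, every homomorphism $\Gamma_{k((t))}\to H$ lifts to $G$, whatever $N$ is. See [Se], I.3.4, I.5.9, II.2.2 and II.3.3.

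**1.2.2.** Let $V$ be a variety over a complete valued field $F$. If two solutions over $V$ have isomorphic fibres at a point of $V(F)$, they have isomorphic fibres at all nearby points. Indeed, their scheme of isomorphisms is étale over $V$, so the implicit function theorem applies.

**Definition 1.2.3.** Let $h$ be an $H$-torsor over a field $F$. Two solutions $\varphi_0,\varphi_\infty$ are *linked* if there are an open subset $W\subset\mathbb P^1_F$ containing $0$ and $\infty$, and a solution $\Phi$ of $h_W$, with $\Phi(0)\simeq\varphi_0$ and $\Phi(\infty)\simeq\varphi_\infty$. The equivalence relation generated by links is *R-equivalence*. Taking $H=1$ defines it for $G$-torsors.

### 1.3 Formal patching

Let $A$ be a complete noetherian local ring and $\mathcal W$ a projective $A$-scheme whose closed fibre $W_0$ is a curve. Let $S$ be a finite set of closed points of $W_0$.

For $P\in S$, assume that $B_P=\widehat{\mathcal O}_{\mathcal W,P}$ is regular of dimension two, and that $W_0$ is cut out in it, as a set, by a regular parameter $a_P$. Let $B_P^\partial$ be the completion of the localisation of $B_P$ at $(a_P)$. Let $\mathfrak U$ be the formal completion of $\mathcal W$ along $W_0\setminus S$.

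**Proposition 1.3.1.** *Coherent sheaves on $\mathcal W$ are equivalent to data consisting of a coherent sheaf on $\mathfrak U$, finite $B_P$-modules for $P\in S$, and isomorphisms between their pull-backs to the rings $B_P^\partial$. The equivalence is exact and respects tensor products.*

*Proof.* On each infinitesimal thickening of $W_0$, this is formal glueing along the finite set $S$ ([St], Tag 05E5). Pass to the limit and apply Grothendieck's existence theorem ([EGA], III.5.1.4). ∎

In particular the proposition applies to finite algebras with $G$-action, and commutes with taking invariants. All rings below are excellent, so normalisation commutes with the completions that occur.

**Corollary 1.3.2.** *Let $V$ be a smooth projective curve over a complete discrete valuation ring $O$ of characteristic $0$, with residue field $\kappa$. Let $S\subset V_\kappa$ be a finite set of closed points, and $\bar\varphi$ a $G$-torsor over $V_\kappa\setminus S$. For $x\in S$, let $\psi_x$ be a $G$-torsor over $\operatorname{Frac}\widehat{\mathcal O}_{V,x}$ which is unramified along the special fibre. Suppose given an isomorphism of its reduction with the restriction of $\bar\varphi$.*

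*Then there is a finite normal $G$-cover $\mathcal Y\to V$ which is étale along $V_\kappa\setminus S$, reduces there to $\bar\varphi$, and induces $\psi_x$ at each $x\in S$.*

*Let $\mathcal Z\to V$ be a normal $H$-cover, étale along $V_\kappa\setminus S$. If all the data, including the isomorphisms, are given as solutions of $\mathcal Z$, then $\mathcal Y/N\simeq\mathcal Z$.*

*Proof.* The torsor $\bar\varphi$ lifts uniquely to $\mathfrak U$. Patch this lift with the normalisations of the rings $\widehat{\mathcal O}_{V,x}$ in the $\psi_x$. For the last assertion, $\mathcal Y/N$ and $\mathcal Z$ have isomorphic patching data. ∎

## §2. R-equivalence of Unramified Torsors

### 2.1 Cyclic characters

We first prove an approximation theorem of Grunwald–Wang type for unramified characters. It uses two results on tori.

First, let $C$ be a cyclic group of order $n$. By [CT-Sa], Lemma 0.6 and Proposition 1.3, there is an exact sequence over $K$
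$$1\to C\to S\to Q\to1 \tag{1}$$
in which $S$ is a flasque torus, $Q$ is a quasi-trivial torus, and both are split by $K(\mu_n)$. Flasqueness implies that $H^1(D,X^*(S))=0$ for every cyclic subgroup $D$ of $\operatorname{Gal}(K(\mu_n)/K)$.

Second, for a torus $S$ over $\breve K$ there is the Kottwitz homomorphism
$$\omega_S:S(\breve K)\to X_*(S)_{\Gamma_{\breve K}} .$$
It is functorial in $S$, and it is the valuation when $S=\mathbb G_m$. Its kernel is the group of $\breve R$-points of the identity component of the Néron model of $S$. See [Ko], §7, and [Ha-Ra], Proposition 3 and Lemma 5.

**Proposition 2.1.1.** *Let $C$ be a finite cyclic $p$-group. Let $F$ be a complete discretely valued field whose valuation ring $O_F$ dominates $R$, and let $F_0\supset K$ be a dense subfield. Then every unramified character $\chi:\Gamma_F\to C^\circ$ is the restriction of a character $\Gamma_{F_0}\to C$.*

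*Proof.* Put $n=|C|$, fix a sequence (1), and let $I=\operatorname{Gal}(\breve K(\mu_n)/\breve K)\subset(\mathbb Z/n)^\times$.

*Step 1: $\omega_S$ kills $C^\circ$.* Let $c$ generate $C$, and let $\ell:X_*(S)_I\to\mathbb Q/\mathbb Z$ be any homomorphism. The $I$-lattice
$$\{(x,r)\in X_*(S)\times\mathbb Q:\ \ell(x)=r \bmod \mathbb Z\}$$
is the cocharacter lattice of an extension $1\to\mathbb G_m\to S'\to S\to1$ over $\breve K$. By Hilbert's Theorem 90, $c$ lifts to some $s\in S'(\breve K)$. Put $a=s^n\in\breve K^\times$. Applying the coordinate $r$ to the equality $n\,\omega_{S'}(s)=\omega_{S'}(a)$ gives
$$\ell(\omega_S(c))=v(a)/n\bmod\mathbb Z. \tag{2}$$

Let $D\subset I$ be cyclic. The extension $S'$ splits over the fixed field of $D$, because $H^1(D,X^*(S))=0$. So $a$ is an $n$-th power in that field. Hence the Kummer class of $a$ lies in $H^1(I,\mu_n)$ and vanishes on all cyclic subgroups of $I$. If $I$ is cyclic, the class is trivial and (2) is zero.

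Otherwise $p=2$ and $I=\langle\iota\rangle\times\langle\gamma\rangle$, where $\iota=-1$ and $\gamma=1+q$ for a power of two $q$ with $4\le q<n$. In particular $\eta_q\in\breve K$. Represent the class by a cocycle $\beta$ with $\beta(\iota)=1$. The relation $\iota\gamma=\gamma\iota$ gives $\beta(\gamma)^{-1}=\beta(\gamma)$. So $\beta$ is either trivial or the quadratic character of $\breve K(\eta_{2q})=\breve K(\sqrt{w_q})$. Modulo $n$-th powers, $a$ is therefore $1$ or $w_q^{n/2}$.

In all cases (2) is killed by $2$, and it is zero unless $R$ is exceptional of level less than $n$. Since $\ell$ was arbitrary, $\omega_S(C^\circ)=0$.

*Step 2.* Let $\mathcal S^0$ be the identity component of the Néron model of $S$ over $R$. It is smooth and affine, and its formation commutes with $R\to\breve R$ ([BLR], 10.1). By Step 1, $C^\circ\subset\mathcal S^0(R)$.

As $k$ is perfect, $\mathcal S^0_k$ is the product of a torus and a split unipotent group $U$. The $p$-group $C^\circ$ reduces into $U(k)$. The character $\chi$ defines a $C^\circ$-torsor over $O_F$. The induced $\mathcal S^0$-torsor has trivial special fibre, because $U$-torsors over a field are trivial. By Hensel's lemma it is trivial.

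So $\chi$ dies in $H^1(F,S)$, and $\chi=\delta(z)$ for some $z\in Q(F)$, where $\delta$ is the coboundary map of (1). The map $\delta$ is locally constant by 1.2.2. Also $Q(F_0)$ is dense in $Q(F)$, since $Q$ is open in an affine space. We may therefore take $z\in Q(F_0)$. ∎

### 2.2 Covers of the line in characteristic $p$

Let $\kappa$ be a field of characteristic $p$, and put $F=\kappa(u)$. For each closed point $x\in\mathbb P^1_\kappa$, let $F_x$ be the completion and fix a decomposition group $\Gamma_x\subset\Gamma_F$. Homomorphisms on $\Gamma_\kappa$ are also viewed as homomorphisms on $\Gamma_F$ and its subgroups.

Assume that $N$ is a $p$-group, with Frattini series $N=N_0\supset N_1\supset\cdots$. Each $N_i$ is normal in $G$. Let $\sigma_1,\dots,\sigma_r$ be elements of $N$ such that

$(*)$ for each $i$, the $\sigma_j$ that lie in $N_i$ generate $N_i/N_{i+1}$.

**Lemma 2.2.1.** *Let $\varphi_0,\varphi_\infty$ be solutions of $h:\Gamma_\kappa\to H$. Let $x_1,\dots,x_r$ be distinct closed points of $\mathbb P^1_\kappa\setminus\{0,\infty\}$ such that $h$ is trivial on each $\Gamma_{x_j}$. Then $h$ has a solution $\Phi:\Gamma_F\to G$ with the following properties.*

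- *(a) $\Phi$ is unramified outside $\{x_1,\dots,x_r\}$.*
- *(b) For $x=0,\infty$, the restriction $\Phi|_{\Gamma_x}$ is $N$-conjugate to $\varphi_x$.*
- *(c) $\Phi(\Gamma_{x_j})$ lies in an $N$-conjugate of $\langle\sigma_j\rangle$.*

*Proof.* We construct $\Phi_i:\Gamma_F\to G/N_i$ satisfying (a)–(c) modulo $N_i$, starting from $\Phi_0=h$.

Suppose $\Phi_i$ is given. Put $A=N_i/N_{i+1}$, a $\Gamma_F$-module through $\Phi_i$. Put $J=\{j:\sigma_j\in N_i\}$, and for $j\in J$ let $a_j\in A$ be the image of $\sigma_j$. By (c), $\Phi_i$ is trivial on $\Gamma_{x_j}$ for $j\in J$.

By 1.2.1, $\Phi_i$ has a lift $\Psi$ to $G/N_{i+1}$. Let $\Sigma$ be the finite set consisting of $0$, $\infty$, the $x_j$, and the branch points of $\Psi$. For $x\in\Sigma$, choose a lift $\Theta_x$ of $\Phi_i|_{\Gamma_x}$ to $G/N_{i+1}$ as follows.

- At $x=0,\infty$, take a suitable $N$-conjugate of $\varphi_x$.
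- At $x_j$ with $j\in J$, take the trivial homomorphism.
- At $x_j$ with $j\notin J$, take a lift with values in an $N$-conjugate of the image of $\langle\sigma_j\rangle$. It exists by 1.2.1 for $F_{x_j}$.
- At the other points, take an unramified lift. It exists by 1.2.1 for $\kappa(x)$.

Let $c_x\in H^1(F_x,A)$ be the class of the cocycle $\Theta_x\Psi^{-1}$. It suffices to find $c\in H^1(F,A)$, unramified outside $\Sigma$, such that
$$c|_{\Gamma_{x_j}}-c_{x_j}\in\operatorname{Hom}(\Gamma_{x_j},\mathbb F_pa_j)\quad(j\in J),\qquad c|_{\Gamma_x}=c_x\ \text{ for the other }x\in\Sigma. \tag{3}$$
For then $\Phi_{i+1}=c\Psi$ satisfies (a)–(c) modulo $N_{i+1}$.

Let $F'/F$ be the extension cut out by $\Phi_i$, and $D$ its group. It is unramified outside $\Sigma$. By $(*)$, the elements $a_j$ define a surjection of $D$-modules $\mathbb F_p[D]^J\to A$. With $\wp(b)=b^p-b$, Shapiro's lemma and Artin–Schreier theory give
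$$H^1(F,\mathbb F_p[D])=F'/\wp F',\qquad H^1(F_x,\mathbb F_p[D])=\bigoplus_{z\mid x}F'_z/\wp F'_z .$$
Since $\operatorname{cd}_pF_x\le1$, each $c_x$ is the image of a family of elements $b_{j,z}\in F'_z$, where $j\in J$ and $z\mid x$.

For $j\in J$, the point $x_j$ splits completely in $F'$. The summands above $x_j$ correspond to the elements of $D$. Let $z_j$ be the place corresponding to $1\in D$. The summand with index $(j,z_j)$ then maps into $\operatorname{Hom}(\Gamma_{x_j},\mathbb F_pa_j)$.

Apply the strong approximation theorem in $F'$, omitting the place $z_j$. It gives $b_j\in F'$ which is integral at all places not above $\Sigma$, and such that $b_j-b_{j,z}$ has positive valuation at every place $z\ne z_j$ above $\Sigma$. Elements of positive valuation lie in $\wp F'_z$. So the image $c$ of $(b_j)_{j\in J}$ in $H^1(F,A)$ is unramified outside $\Sigma$ and satisfies (3). ∎

### 2.3 Lifting the family

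**Theorem 2.3.1.** *Let $O$ be a complete discrete valuation ring dominating $R$, with fraction field $E$ and infinite residue field $\kappa$. Assume that $N$ is an admissible $p$-group, and let $h$ be an $H$-torsor over $O$. Then any two solutions of $h$ over $O$ are linked over $E$.*

*Proof.* Let $\sigma_1,\dots,\sigma_r$ be all the elements of $N$ that lie in $C^\circ$ for some cyclic subgroup $C\subset N$. Choose such a subgroup $C_j$ for each $j$.

Condition $(*)$ holds. If $R$ is not exceptional, the list is all of $N$. If $R$ is exceptional of level $q$, the list contains the elements of order at most $q$, which generate $N$. It also contains all squares, and in a $2$-group $N_{i+1}$ is generated by squares of elements of $N_i$.

Since $\kappa$ is infinite, there are distinct closed points $x_1,\dots,x_r$ of $\mathbb P^1_\kappa\setminus\{0,\infty\}$ whose residue fields split $h$. Apply Lemma 2.2.1 to the reductions of the two solutions. We obtain a solution $\bar\Phi$ over $\mathbb P^1_\kappa\setminus\{x_j\}$ whose fibres at $0$ and $\infty$ are these reductions. At $x_j$ it is given by a character $\bar\chi_j$ with values in $\langle\sigma_j\rangle\subset C_j^\circ$.

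Let $M_j$ be the fraction field of $\widehat{\mathcal O}_{\mathbb P^1_O,x_j}$, and $\widehat M_j$ its completion along the special fibre. The character $\bar\chi_j$ defines an unramified character of $\Gamma_{\widehat M_j}$. By Proposition 2.1.1, this is the restriction of a character $\Gamma_{M_j}\to C_j\subset N$. The latter is a solution of $h$ over $M_j$, since $h$ is trivial over $M_j$ by Hensel's lemma.

Corollary 1.3.2 now gives a $G$-cover of $\mathbb P^1_O$ whose quotient by $N$ is the pull-back of $h$. It is étale on an open set containing $\mathbb P^1_\kappa\setminus\{x_j\}$, hence along the sections $0$ and $\infty$. Its fibres along these sections have the same reductions as the given solutions, so they are isomorphic to them. Its generic fibre is the required link. ∎

## §3. Extending Torsors from the Boundary of a $p$-adic Open Disc

In this section we put
$$\mathcal O=R[[T]],\qquad L=\operatorname{Frac}\mathcal O,\qquad \kappa=k((t)),$$
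where $t=T\bmod\pi$. Let $E$ be the completion of $L$ at $(\pi)$. Its valuation ring is $O_E=R[[T]]\{T^{-1}\}$, and its residue field is $\kappa$. A torsor over $L$ is *unramified along $\pi$* if its restriction to $E$ is unramified. It then has a *reduction*, which is a torsor over $\kappa$.

### 3.1 Spreading a link over an annulus

For $n\ge1$ put
$$B_n=R[[T,y]]/(T^ny-\pi),\qquad L_n=\operatorname{Frac}B_n .$$
The ring $B_n$ is regular, with parameters $T,y$. Sending $y$ to $\pi/T^n$ defines a map $B_n\to O_E$. Its kernel is a prime strictly contained in the height one prime $(y)$, hence zero. So $L\subset L_1\subset L_2\subset\dots\subset E$.

**Lemma 3.1.1.** *Every $\alpha\in E$ which is algebraic over $L$ lies in some $L_n$.*

*Proof.* Choose $j$ so large that all other conjugates $\alpha'$ of $\alpha$ satisfy $|\alpha'-\alpha|>|\pi^j|$. Choose $\alpha_0\in L$ with $|\alpha-\alpha_0|<|\pi^j|$. Then $\beta=(\alpha-\alpha_0)/\pi^j$ lies in $\pi O_E$, and its other conjugates lie outside the closed unit disc. By the Newton polygon, a scalar multiple $g=\sum g_iZ^i$ of its minimal polynomial lies in $\mathcal O[Z]$ and satisfies $\pi\mid g_0$ and $\pi\nmid g_1$.

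Let $b$ be the $t$-adic valuation of $g_1\bmod\pi$, and take $n>2b$. Since $\pi=T^ny$, we have $g_1\in T^bB_n^\times$ and $g_0\in T^{2b}yB_n$. So $T^{-2b}g(T^bZ)$ lies in $B_n[Z]$, its constant term lies in $yB_n$, and its linear coefficient is a unit. By Hensel's lemma it has a root $z\in yB_n$. Then $T^bz\in\pi O_E$ is a root of $g$, so it equals $\beta$. ∎

**Proposition 3.1.2.** *Let $h$ be an $H$-torsor over $L$ and $\psi$ a solution over $L$. Let $\varphi$ be a solution over $E$ which is R-equivalent to $\psi_E$. Then there is a solution $\psi'$ over $L$ with $\psi'_E\simeq\varphi$.*

*Proof.* By induction we may assume that there is a single link: a solution $\Phi$ over $W\subset\mathbb P^1_E$ with $\Phi(0)\simeq\psi_E$ and $\Phi(\infty)\simeq\varphi$.

*Step 1: descent to some $L_n$.* The open set $W$, the solution $\Phi$ and the first isomorphism are defined over a finitely generated $L$-subalgebra $\Lambda$ of $E$. After localising, we may assume that $V=\operatorname{Spec}\Lambda$ is étale over an affine space over $L$, since the characteristic is $0$. Let $\lambda_0\in V(E)$ be the tautological point.

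As $L$ is dense in $E$, there are points $\lambda\in V(E)$ arbitrarily close to $\lambda_0$ whose images in the affine space are $L$-rational. Such a point is algebraic over $L$, so it is defined over some $L_n$ by Lemma 3.1.1. For $\lambda$ close to $\lambda_0$, we still have $\Phi_\lambda(\infty)_E\simeq\varphi$ by 1.2.2. We may thus assume that $W$, $\Phi$ and the isomorphism $\Phi(0)\simeq\psi$ are defined over $L_n$.

*Step 2: substitution.* Let $L_n^\partial$ be the completion of $L_n$ at the prime $(T)$ of $B_n$. The element
$$u=T^b/\pi^c$$
has valuation $-c$ in $E$, and valuation $b-nc$ in $L_n^\partial$. Take $c$ large, and then $b$ large. Then $u$ is close to $\infty$ in $E$ and close to $0$ in $L_n^\partial$. By 1.2.2, the solution $\theta=\Phi(u)$ over $L_n$ satisfies
$$\theta_E\simeq\varphi,\qquad \theta_{L_n^\partial}\simeq\psi_{L_n^\partial}. \tag{4}$$

*Step 3: patching.* Let $\mathcal W$ be the blow-up of $\operatorname{Spec}\mathcal O$ in the ideal $(\pi,T^n)$. Its closed fibre is a projective line. Let $P$ be the point $y=0$ of this line in the chart $\mathcal O[y]/(T^ny-\pi)$. Then $\widehat{\mathcal O}_{\mathcal W,P}=B_n$, and the closed fibre is cut out there by $T$.

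Let $\mathcal A$ be the normalisation of $\mathcal O_{\mathcal W}$ in $\psi$. In its patching datum for $S=\{P\}$, replace $\mathcal A\otimes B_n$ by the normalisation of $B_n$ in $\theta$, and glue by the second isomorphism of (4). Proposition 1.3.1 gives a finite $\mathcal O_{\mathcal W}$-algebra $\mathcal A'$ with $G$-action.

Its generic fibre $\psi'$ becomes $\theta$ over $L_n$, so it is a $G$-torsor over $L$. Since (4) consists of isomorphisms of solutions, $\mathcal A'^N$ and $\mathcal A^N$ have the same patching data. So $\psi'$ is a solution of $h$, and $\psi'_E\simeq\theta_E\simeq\varphi$. ∎

### 3.2 Prescribing the reduction

**Theorem 3.2.1.** *Let $h$ be an $H$-torsor over $L$ which has a solution $\psi$ unramified along $\pi$. Let $\bar\varphi:\Gamma_\kappa\to G$ be a solution of the reduction of $h$. Assume one of the following.*

- *(a) $N$ is an admissible $p$-group.*
- *(b) $k$ is algebraically closed, $\bar\varphi$ is surjective, and the Sylow $p$-subgroup of $N$ is admissible.*

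*Then $h$ has a solution over $L$ which is unramified along $\pi$ and has reduction $\bar\varphi$.*

*Proof.* Let $\varphi$ be the unramified solution over $E$ with reduction $\bar\varphi$. By Proposition 3.1.2, it suffices to show that $\varphi$ is R-equivalent to $\psi_E$. In case (a) this is Theorem 2.3.1.

In case (b), $G$ has a normal Sylow $p$-subgroup $P$ with cyclic quotient. Put $N_p=N\cap P$. Then $[G,N]\subset N_p$, and $N/N_p$ is cyclic of some order $m$ prime to $p$.

By the Schur–Zassenhaus theorem, $N_p$ has a complement $C$ in $N$, unique up to conjugacy. Let $Z$ be the normaliser of $C$ in $G$. The Frattini argument gives $G=N_pZ$. Moreover $Z$ centralises $C$, because $[Z,C]\subset C\cap N_p=1$.

By 1.2.1 for $\kappa$, there is an unramified homomorphism $\varphi_1:\Gamma_E\to Z$ which agrees with $\psi_E$ modulo $N_p$. Since $N/N_p$ is central in $G/N_p$, there is an unramified character $\chi:\Gamma_E\to C$ such that $\varphi_2=\chi\varphi_1$ agrees with $\varphi$ modulo $N_p$. Theorem 2.3.1, applied to $N_p$, links $\psi_E$ to $\varphi_1$ and $\varphi_2$ to $\varphi$. These are also links of solutions of $h$.

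Finally $\mu_m\subset K$, so $\chi$ is the Kummer character of some $a\in E^\times$. Multiplying $\varphi_1$ by the Kummer character of $(1+au)/(1+u)$ gives a link from $\varphi_1$ to $\varphi_2$. ∎

Let $L^{\mathrm{tame}}$ be the union of the fields $\operatorname{Frac}R'[[T^{1/m}]]$, for $R'/R$ finite unramified and $p\nmid m$. It is unramified along $\pi$. Reduction identifies $\operatorname{Gal}(L^{\mathrm{tame}}/L)$ with the tame quotient $\Gamma_\kappa^{\mathrm{tame}}$ of $\Gamma_\kappa$. So every tame torsor over $\kappa$ has a *standard lift* to $L$.

**Theorem 3.2.2.** *Let $\bar\varphi:\Gamma_\kappa\to G$ be surjective, and assume that its wild inertia group $P\subset G$ is admissible. Then $\bar\varphi$ is the reduction of a $G$-torsor over $L$ which is unramified along $\pi$, and whose quotient by $P$ is the standard lift of $\bar\varphi\bmod P$.*

*Proof.* The group $\Gamma_\kappa^{\mathrm{tame}}$ is an extension of $\Gamma_k$ by a group of order prime to $p$, so it has $\operatorname{cd}_p\le1$. By 1.2.1, $\bar\varphi\bmod P$ lifts to a homomorphism $\Gamma_\kappa^{\mathrm{tame}}\to G$. Let $\psi$ be its standard lift. Apply Theorem 3.2.1(a) with $N=P$ and $h=\psi\bmod P$. ∎

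This proves Theorem C.

### 3.3 The obstruction over exceptional rings

In 3.3 the field $k$ is algebraically closed. Let $\bar\varphi:\Gamma_\kappa\to G$ be surjective, and let $\varphi$ be the corresponding unramified torsor over $E$.

**Proposition 3.3.1.** *For any $R$, the torsor $\varphi$ extends to $L$ if and only if it is R-equivalent to the trivial torsor over $E$.*

*Proof.* Sufficiency is Proposition 3.1.2 with $H=1$.

Conversely, suppose that $\varphi$ extends. By the Katz–Gabber theorem ([Kat], Theorem 1.4.1), $\bar\varphi$ extends to a $G$-torsor over $\mathbb P^1_k\setminus\{0,\infty\}$ which is tame at $\infty$. Apply Corollary 1.3.2, using the given extension at $0$ and the standard lift at $\infty$. We obtain a $G$-torsor $\Phi$ over an open subset of $\mathbb P^1_K$.

Its fibre at $1$ is trivial, being étale over $R$. Its generic fibre becomes $\varphi$ under $K(T)\subset E$. So $\Phi_E$ has trivial fibre at $1$, and fibre $\varphi$ at the point $T\in\mathbb P^1(E)$. After a change of coordinate this is a link. ∎

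**Proposition 3.3.2.** *If $R$ is exceptional of level $q$ and $G$ has a cyclic quotient of order $2q$, then $\varphi$ does not extend to $L$.*

*Proof.* We may assume $G=\mathbb Z/2q$. For a field $F\supset K$ and a character $\chi:\Gamma_F\to G$, put
$$\operatorname{inv}(\chi)=\chi_2\cup(w_q)\in\operatorname{Br}(F),\qquad\text{where }\chi_2=\chi\bmod2 .$$

Take $F=E(u)$, and let $x$ be a closed point of $\mathbb P^1_E$. If $\chi_2$ is unramified at $x$, then so is $\operatorname{inv}(\chi)$. If $\chi_2$ is ramified at $x$, the inertia group of $\chi$ at $x$ is all of $G$. Since $G$ is abelian, this forces $\mu_{2q}\subset E(x)$. Then $w_q=\eta_{2q}^2$ is a square in $E(x)$, and the residue of $\operatorname{inv}(\chi)$ again vanishes.

Thus $\operatorname{inv}(\chi)\in\operatorname{Br}(\mathbb P^1_E)=\operatorname{Br}(E)$. It follows that $\operatorname{inv}$ is constant on R-equivalence classes over $E$.

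Now $\varphi_2=\varphi\bmod 2$ defines an unramified quadratic extension of $E$. The element $w_q$ has odd valuation, so it is not a norm from this extension. Hence $\operatorname{inv}(\varphi)\ne0$, and Proposition 3.3.1 applies. ∎

## §4. Garuti Liftings over a Fixed Ring

### 4.1 Liftings of a single cover

For each branch point $x$ of $f_k$, choose $y\in Y_k$ above $x$, with decomposition group $G_y$. We have $\widehat{\mathcal O}_{X,x}\simeq R_x[[T]]$ with $R_x/R$ finite unramified, so §3 applies to $L_x=\operatorname{Frac}\widehat{\mathcal O}_{X,x}$. The cover $f_k$ defines a surjection $\bar\varphi_x:\Gamma_{k(x)((t))}\to G_y$.

**Lemma 4.1.1.** *A Garuti lifting of $f_k$ over $R$ induces, for each branch point $x$, a $G_y$-torsor $\psi_x$ over $L_x$ which is unramified along $\pi$ and has reduction $\bar\varphi_x$.*

*Conversely, such torsors come from a Garuti lifting over $R$, provided that $k$ is algebraically closed or each $\psi_x$ is the standard lift modulo wild inertia.*

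*Proof.* Given a Garuti lifting, the point $\nu(y)$ has stabiliser $G_y$, because $\nu$ is bijective. Take for $\psi_x$ the fraction field of $\widehat{\mathcal O}_{\mathcal Y,\nu(y)}$.

Conversely, apply Corollary 1.3.2 to the étale part of $f_k$ and to the $G$-torsors induced from the $\psi_x$. This gives a normal $G$-cover $\mathcal Y\to X$, whose special fibre agrees with $Y_k$ away from the branch points.

Let $B$ be the normalisation of $\widehat{\mathcal O}_{X,x}$ in $\psi_x$. Since $B$ is normal, $B/\pi B$ has no embedded primes. Since $\psi_x$ is unramified along $\pi$ and $\bar\varphi_x$ is surjective, $B/\pi B$ is a domain with normalisation $\widehat{\mathcal O}_{Y_k,y}$.

Its residue field is $k(y)$. This is clear if $k$ is algebraically closed. In the other case, $k(y)$ is already the residue field of the standard lift of the tame quotient. So the normalisation $\nu:Y_k\to\mathcal Y\otimes k$ is finite and bijective with trivial residue extensions, and hence is a universal homeomorphism. ∎

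**Theorem 4.1.2.** *If all wild inertia groups of $f_k$ are admissible, then $f_k$ has a Garuti lifting over $R$. If $R$ is exceptional of level $q$ and some inertia group of $f_k$ has a cyclic quotient of order $2q$, then it has none.*

*Proof.* The first assertion follows from Theorem 3.2.2 and Lemma 4.1.1.

For the second, suppose that a Garuti lifting exists, and base change it to $\breve R$. Completing at a suitable point gives a torsor under the inertia group in question, unramified along $\pi$ and with connected reduction. This contradicts Proposition 3.3.2. ∎

To complete the proof of Theorem A, let $R$ be exceptional of level $q$. Choose a function $g$ on $X_k$ with a simple pole. The Artin–Schreier–Witt cover of degree $2q$ defined by the Witt vector $(g,0,\dots,0)$ is totally ramified at that pole. So it has no Garuti lifting over $R$.

Theorem 4.1.2 also shows that, over such a ring, a cover with abelian inertia groups has a Garuti lifting exactly when its wild inertia groups have exponent at most $q$.

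### 4.2 Liftings in towers

In 4.2 the field $k$ is algebraically closed. Let $h:\mathcal Z\to X$ be a Garuti lifting over $R$ of the sub-cover $h_k$. For a branch point $x$ of $f_k$, let $H_y$ be the image of $G_y$ in $H$. Let $h_x$ be the $H_y$-torsor over $L_x$ induced by $h$.

**Theorem 4.2.1.** *Assume that $R$ is not exceptional, or more generally that the Sylow $p$-subgroup of each $N\cap G_y$ is admissible. The following are equivalent.*

1. *$f_k$ has a Garuti lifting over $R$ which dominates $h$.*
2. *For every branch point $x$ of $h_k$, the torsor $h_x$ has a solution for $G_y\to H_y$ which is unramified along $\pi$.*

*Proof.* If (1) holds, the torsors $\psi_x$ of Lemma 4.1.1 are solutions as in (2).

Assume (2). At a branch point of $f_k$ which is not a branch point of $h_k$, we have $H_y=1$, and the trivial torsor is an unramified solution. So Theorem 3.2.1(b) applies at every branch point $x$ of $f_k$. It gives a solution $\psi_x$ of $h_x$ with reduction $\bar\varphi_x$. By Lemma 4.1.1 these patch to a Garuti lifting of $f_k$. By the last assertion of Corollary 1.3.2, its quotient by $N$ is $\mathcal Z$. ∎

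If $G_y\to H_y$ has a section, composing $h_x$ with it gives a solution as in (2). This proves Theorem B(1).

**Corollary 4.2.2.** *Assume that $R$ is not exceptional. Fix $h_k$ and an integer $n\ge|H|$. Let $\mathcal F$ be the set of Galois covers of $X_k$ of degree at most $n$ which dominate $h_k$.*

1. *There is a Garuti lifting $h$ of $h_k$ over $R$ such that every member of $\mathcal F$ has a Garuti lifting over $R$ dominating $h$.*
2. *For any Garuti lifting $h$ of $h_k$ over $R$, there is a single finite extension of $R$ over which every member of $\mathcal F$ has a Garuti lifting dominating $h$.*

*Proof.* At a branch point $x$ of $h_k$, fix a point $z\in Z_k$ above $x$, with inertia group $H_z$. There are finitely many isomorphism classes of surjections $G'\to H_z$ with $|G'|\le n$. By 1.2.1, the local homomorphism $\Gamma_{k((t))}\to H_z$ lifts to the fibre product of these groups over $H_z$. Let $\widetilde G_x$ be the image of such a lift. It maps over $H_z$ to each $G'$.

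Suppose that each $h_x$ has a solution for $\widetilde G_x\to H_z$ which is unramified along $\pi$. Then condition (2) of Theorem 4.2.1 holds for all members of $\mathcal F$.

For (1), apply Theorem 3.2.2 to the surjections $\Gamma_{k((t))}\to\widetilde G_x$. Take the $H_z$-quotients of the resulting torsors, and patch them by Lemma 4.1.1.

For (2), Saïdi's local theorem ([Sa], Theorem 2.5.5) states that a local Garuti lifting of a sub-cover is dominated, after a finite extension of $R$, by one of the whole cover. This gives the required solutions over a finite extension of $R$. If $p=2$, adjoin $\sqrt{-1}$ so that the extension is not exceptional. ∎

**Examples 4.2.3.** *(a) The bound $n$ is necessary.* Let $h_k$ be a ramified cover with group $\mathbb Z/p$, and let $h$ be any Garuti lifting over $R$. By purity of the branch locus, $h$ is ramified at some closed point $\xi$ of $X_K$. A $\mathbb Z/p^a$-cover dominating $h$ is totally ramified at $\xi$, so $\mu_{p^a}\subset K(\xi)$. This bounds $a$. But by 1.2.1, $h_k$ is dominated by cyclic covers of degree $p^a$ for every $a$.

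The same argument shows that no surjection $\Delta'_R\to\mathbb Z_p$ extends to $\Delta_R$. So Theorem C does not come from a retraction $\Delta_R\to\Delta'_R$.

*(b) The extension in Corollary 4.2.2(2) depends on $h$.* Assume $\zeta_p\in R$. Let $G$ be the group of unitriangular $3\times3$ matrices over $\mathbb F_p$, and let $H=(\mathbb Z/p)^2$ be its abelianisation. Fix a surjection $\Gamma_{k((t))}\to G$. Its $H$-quotient is the reduction of an unramified torsor over $E$, given by two Kummer classes in $E^\times/E^{\times p}$.

Let $d\in K^\times$. By weak approximation in $L$, we can represent these classes by $a,b\in L^\times$ such that $a$ has a simple zero at $T=0$ and $b(0)=d$. They define an $H$-torsor $h$ over $L$ with the prescribed reduction.

If $h$ has a solution after extending $K$ to $K'$, the symbol $(a,b)$ vanishes over $LK'$. Its residue at $T=0$ is $d^{\pm1}$, so $d$ is a $p$-th power in $K'$. The group $K^\times/K^{\times p}$ is infinite, because $k$ is infinite. Hence no finite extension $K'$ works for all $h$. The Katz–Gabber theorem and Lemma 4.1.1 turn this into an example over $\mathbb P^1_R$.

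**Question 4.2.4.** Let $R$ be exceptional. Does the unramified Brauer group of the classifying stack $BG$ over $K$ detect whether the torsor $\varphi$ of Proposition 3.3.1 is R-equivalent to the trivial torsor? A positive answer would settle, for $k$ algebraically closed, the covers left undecided by Theorem A(2).

## References

[BLR] Bosch, S., Lütkebohmert, W., and Raynaud, M. *Néron Models*. Springer, 1990.

[CHHKPS] Colliot-Thélène, J.-L., Harbater, D., Hartmann, J., Krashen, D., Parimala, R., and Suresh, V. Local-global principles for tori over arithmetic curves. Algebr. Geom. 7 (2020).

[CT-Sa] Colliot-Thélène, J.-L., and Sansuc, J.-J. Principal homogeneous spaces under flasque tori: applications. J. Algebra 106 (1987), 148–205.

[EGA] Grothendieck, A. Éléments de géométrie algébrique III, première partie. Publ. Math. IHÉS 11 (1961).

[Ga] Garuti, M. Prolongement de revêtements galoisiens en géométrie rigide. Compositio Math. 104 (1996), 305–331.

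[Gi] Gille, P. R-équivalence sur les $G$-revêtements sur les corps locaux non archimédiens. J. Number Theory 91 (2001).

[Ha-Ra] Haines, T., and Rapoport, M. On parahoric subgroups. Adv. Math. 219 (2008); arXiv:0804.3788.

[Har] Harbater, D. Embedding problems with local conditions. Israel J. Math. 118 (2000).

[Hay] Hayashi, T. The Strong Oort Conjecture in odd characteristic. arXiv:2612.26207.

[Ka-Ra] Kalita, J., and Ray, A. The refined local lifting conjecture for metacyclic groups. arXiv:2611.29297.

[Kat] Katz, N. Local-to-global extensions of representations of fundamental groups. Ann. Inst. Fourier 36 (1986), no. 4, 69–106.

[Ko] Kottwitz, R. Isocrystals with additional structure II. Compositio Math. 109 (1997), 255–339.

[MB] Moret-Bailly, L. Sur la R-équivalence de torseurs sous un groupe fini. J. Number Theory 99 (2003); arXiv:math/0203151.

[Ob-We] Obus, A., and Wewers, S. Cyclic extensions and the local lifting problem. Ann. of Math. 180 (2014), 233–284.

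[Po] Pop, F. The Oort conjecture on lifting covers of curves. Ann. of Math. 180 (2014), 285–322.

[Sa] Saïdi, M. Fake liftings of Galois covers between smooth curves. arXiv:1010.1311.

[Sal1] Saltman, D. Generic Galois extensions and problems in field theory. Adv. Math. 43 (1982), 250–283.

[Sal2] Saltman, D. Mixed characteristic cyclic matters. arXiv:2212.03713.

[Se] Serre, J.-P. *Cohomologie Galoisienne*. Lecture Notes in Math. 5, fifth edition, Springer, 1994.

[St] The Stacks Project Authors. *The Stacks Project*.
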